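\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\hs}[1]{\left\lVert #1 \right\rVert_{\mathrm{HS}}}
\newcommand{\inner}[2]{\left\langle #1,#2 \right\rangle_{\partial B}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\un}{\boldsymbol{\nu}}
\newcommand{\curl}{\mathbf{curl}\,}
\newcommand{\scurl}{\mathrm{curl}_{\partial B}}
\newcommand{\sdiv}{\mathrm{div}_{\partial B}}
\newcommand{\Hcurl}{\mathbf{H}(\mathbf{curl},B)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\opK}{\mathbb{K}}
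\newcommand{\opB}{\mathbb{B}}
\newcommand{\opL}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\title{An elementary proof of the existence of electromagnetic Stekloff eigenvalues for absorbing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stekloff eigenvalues for Maxwell's equations have been proposed as target signatures for nondestructive testing, but for an absorbing medium the underlying problem is not self-adjoint. Cogar deduced from Lidski's theorem that there are infinitely many eigenvalues when the boundary condition is smoothed with a parameter $\delta>1$. We give a short proof in which the triangular form of a matrix takes the place of the theorems of Lidski and Keldysh. It applies to every $\delta\ge0$ and to every bounded measurable permittivity with uniformly positive real part. The same formulation also yields Cogar's stability estimates with respect to the permittivity and the smoothing parameter.
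\end{abstract}

\section{Introduction} \label{sec_intro}

One way to test a material without damaging it is to extract eigenvalues from scattering data and compare them with those of a sound sample. Stekloff eigenvalues were put forward for this purpose in \cite{cakoni_colton_meng_monk} for acoustic waves and in \cite{camano_lackner_monk} for electromagnetic waves. The method presupposes that there are eigenvalues to observe, and when the material absorbs energy this no longer follows from the spectral theorem.

We study this question for the electromagnetic $\delta$-Stekloff problem
\begin{subequations} \label{stek}
\begin{align}
\curl\curl\bw - k^2\epsilon\bw &= \mathbf{0} \text{ in } B, \label{stek1}\\
\un\times\curl\bw - \lambda\mathcal{S}_\delta\bw_T &= \mathbf{0} \text{ on } \partial B,
\end{align}
\end{subequations}
in which $\mathcal{S}_0$ is a projection onto divergence-free tangential fields and $\mathcal{S}_\delta$ is a smoothed version of it. The case of real $\epsilon$ and $\delta=0$ was treated in \cite{camano_lackner_monk,halla_selfadjoint}. Extending his work on the acoustic problem \cite{cogar_acoustic}, Cogar introduced $\mathcal{S}_\delta$ and proved that \eqref{stek} has infinitely many eigenvalues if $\delta>1$ and $\epsilon$ is piecewise $W^{1,\infty}$ with $\Im\epsilon\ge0$ \cite[Theorem 4.10]{cogar}. He constructs a solution operator on $\partial B$, shows that it is trace class by means of a boundary regularity theorem and Weyl's law, determines the sign of its imaginary part, and applies Lidski's theorem. Halla \cite{halla_existence} later obtained existence without smoothing, for piecewise $W^{1,\infty}$ coefficients on Lipschitz domains. As we recall it, his proof verifies the Schatten class hypotheses of a theorem of Keldysh; we did not have that text at hand, and we compare with it only at the level of method. In both approaches the eigenvalues come from a general theorem whose usual proof involves infinite determinants and the growth of entire functions (cf. \cite{gohberg_krein}).

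Our aim is to show that no such theorem is needed. After gradients are eliminated, \eqref{stek} reads $(I+\opK+\lambda\opB)\bu=\mathbf{0}$, where $\opB$ is compact and nonnegative and the medium enters only through a Hilbert--Schmidt operator $\opK$. When this equation is rescaled around a small eigenvalue $\beta$ of $\opB$, it becomes self-adjoint up to an error of small Hilbert--Schmidt norm. The triangular form of a matrix shows that such an error cannot destroy an eigenvalue, and so \eqref{stek} has an eigenvalue $\lambda\sim-1/\beta$. The rate at which the eigenvalues of $\opB$ decay plays no role, which is why all $\delta\ge0$ are covered at once. We use neither regularity of $\epsilon$ nor the sign of $\Im\epsilon$.

Several ingredients are known. Operator pencils on a divergence-free space appear in \cite{cogar,halla_selfadjoint}. Lemma \ref{lemma:schur} is a crude form of Kahan's estimate for nearly Hermitian matrices \cite{kahan}, proved by bounding Henrici's departure from normality \cite{henrici}; see \cite{gil} for related results in Hilbert space. Comparison of the spectra of $I+\opK+\lambda\opB$ and $I+\lambda\opB$ is the subject of Keldysh's theory (cf. \cite[Chapter V]{gohberg_krein} and \cite{markus_matsaev}), which gives finer information than we seek. Our contribution is the short route from the matrix estimate to the existence theorem.

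We proceed as follows. Section \ref{sec_problem} fixes the setting and the standard facts about Sobolev spaces that we use. Section \ref{sec_existence} contains the proof of existence. In Section \ref{sec_stability}, on which that proof does not depend, we recover the stability results of \cite{cogar}, and we close with a few remarks in Section \ref{sec_conclusion}.

\section{The eigenvalue problem} \label{sec_problem}

Let $B\subset\mathbb{R}^3$ be a bounded domain with smooth connected boundary and outward unit normal $\un$. We fix $k>0$ and $\delta\ge0$, and we call $\epsilon$ a permittivity if
\begin{equation*}
\epsilon\in L^\infty(B), \qquad \operatorname*{ess\,inf}_B \Re\epsilon>0.
\end{equation*}
Every medium admitted in \cite{cogar} has these properties. We write $(\cdot,\cdot)_B$ and $\norm{\cdot}_B$ for the inner product and norm of $\bL^2(B):=L^2(B)^3$, and $\inner{\cdot}{\cdot}$ for the $L^2$ inner product on $\partial B$ and the duality pairings that extend it. The space $\Hcurl$ carries the inner product $(\curl\bu,\curl\bv)_B+(\bu,\bv)_B$.

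We need two textbook facts, neither of which involves $\epsilon$. First, the tangential trace $\bu_T:=(\un\times\bu)\times\un$ is defined on $\Hcurl$, and
\begin{equation} \label{trace}
\scurl\bu_T=-\sdiv(\un\times\bu)=\un\cdot\curl\bu\in H^{-1/2}(\partial B)
\end{equation}
depends continuously on $\bu$ (cf. \cite{monk,nedelec}). Second, in the orthogonal decomposition
\begin{equation} \label{helmholtz}
\Hcurl=\bX\oplus\nabla H^1(B),
\end{equation}
the space $\bX=\{\bu\in\Hcurl \mid \operatorname{div}\bu=0,\ \un\cdot\bu=0\}$ is continuously embedded in $H^1(B)^3$ (cf. \cite[Theorem 2.9]{abdg}). We denote the inner product that $\bX$ inherits from $\Hcurl$ by $(\cdot,\cdot)_\bX$.

Let $\{Y_m\}_{m\ge0}$ be an orthonormal eigenbasis of the Laplace--Beltrami operator on $\partial B$, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots\to\infty$. The smooth fields $\be_m:=\mu_m^{-1/2}\mathbf{curl}_{\partial B}Y_m$, $m\ge1$, are orthonormal in the space $\bL_t^2(\partial B)$ of tangential fields, and the smoothing operator of \cite{cogar} is
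\begin{equation*}
\mathcal{S}_\delta\boldsymbol{\xi}:=\sum_{m=1}^\infty\mu_m^{-\delta}\inner{\boldsymbol{\xi}}{\be_m}\be_m.
\end{equation*}
We set $\bG_\delta\bu:=\mathcal{S}_{\delta/2}\bu_T$. The next proposition contains all that the existence proof requires of this operator.

\begin{proposition} \label{prop:G}
The operator $\bG_\delta:\Hcurl\to\bL_t^2(\partial B)$ is compact and has infinite rank. Moreover, $\bG_\delta\bu=\mathbf{0}$ if and only if $\scurl\bu_T=0$. In particular, $\bG_\delta$ vanishes on $\nabla H^1(B)$.
\end{proposition}

\begin{proof}
We have $\inner{\bu_T}{\be_m}=\mu_m^{-1/2}\inner{\scurl\bu_T}{Y_m}$ for $m\ge1$, and $\scurl\bu_T$ has mean zero. This identifies the nullspace. Since $\sum_m(1+\mu_m)^{-1/2}\abs{\inner{f}{Y_m}}^2$ is equivalent to $\norm{f}_{H^{-1/2}(\partial B)}^2$, we also obtain from \eqref{trace} that
\begin{equation} \label{coefficients}
\sum_{m=1}^\infty\mu_m^{1/2}\abs{\inner{\bu_T}{\be_m}}^2\le C\norm{\bu}_{\Hcurl}^2.
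\end{equation}
Hence the series defining $\bG_\delta$ converges in operator norm, and $\bG_\delta$ is compact. Each $\be_m$ is the trace of a smooth field and therefore lies in the range.
\end{proof}

A number $\lambda\in\mathbb{C}$ is an \emph{electromagnetic $\delta$-Stekloff eigenvalue} if \eqref{stek} has a nonzero solution $\bw\in\Hcurl$. In weak form, \eqref{stek} states that
\begin{equation} \label{weak}
a_\lambda(\bw,\bphi):=(\curl\bw,\curl\bphi)_B-k^2(\epsilon\bw,\bphi)_B+\lambda\inner{\bG_\delta\bw}{\bG_\delta\bphi}=0
\end{equation}
for all $\bphi\in\Hcurl$. We keep the standing hypothesis on the wave number from \cite[Assumption 3.6]{cogar}.

\begin{assumption} \label{assumption:k}
If $\bpsi\in\Hcurl$ solves \eqref{stek1} and satisfies $\sdiv(\un\times\curl\bpsi)=0$ and $\scurl\bpsi_T=0$ on $\partial B$, then $\bpsi=\mathbf{0}$.
\end{assumption}

\section{Existence of electromagnetic $\delta$-Stekloff eigenvalues} \label{sec_existence}

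We begin by removing the gradients from \eqref{weak}. By the Lax--Milgram lemma on the closed subspace $\nabla H^1(B)$ of $\bL^2(B)$, the conditions
\begin{equation} \label{defR}
\bR_\epsilon\bu-\bu\in\nabla H^1(B), \qquad (\epsilon\bR_\epsilon\bu,\nabla p)_B=0 \quad\forall p\in H^1(B)
\end{equation}
determine $\bR_\epsilon\bu$ uniquely and define a bounded operator $\bR_\epsilon$ on $\bL^2(B)$. It is injective on $\bX$ by \eqref{helmholtz}. We define $\opK,\opB:\bX\to\bX$ by
\begin{equation*}
(\opK\bu,\bv)_\bX=-(\bu+k^2\epsilon\bR_\epsilon\bu,\bv)_B, \qquad (\opB\bu,\bv)_\bX=\inner{\bG_\delta\bu}{\bG_\delta\bv}.
\end{equation*}
By Proposition \ref{prop:G} and \eqref{helmholtz}, the operator $\opB$ is compact, self-adjoint, nonnegative, and of infinite rank. Its positive eigenvalues thus form an infinite sequence $\beta_1\ge\beta_2\ge\cdots\to0$. We let $P$ be the orthogonal projection of $\bX$ onto $\ker\opB=\bX\cap\ker\bG_\delta$.

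\begin{proposition} \label{prop:pencil}
A number $\lambda$ is an electromagnetic $\delta$-Stekloff eigenvalue if and only if $I+\opK+\lambda\opB$ is not injective. Furthermore, $I+P\opK$ is injective.
\end{proposition}

\begin{proof}
Both $\curl$ and $\bG_\delta$ vanish on gradients, so \eqref{defR} gives
\begin{equation} \label{reduction}
a_\lambda(\bR_\epsilon\bu,\bv+\nabla p)=((I+\opK+\lambda\opB)\bu,\bv)_\bX \quad\forall\bu,\bv\in\bX,\ p\in H^1(B).
\end{equation}
Testing \eqref{weak} with gradients shows that every solution $\bw$ equals $\bR_\epsilon\bu$, where $\bu$ is its component in $\bX$. The first claim now follows from \eqref{reduction}.

Suppose that $\bu+P\opK\bu=\mathbf{0}$, and let $\bpsi:=\bR_\epsilon\bu$. Then $\bu\in\ker\opB$, so that $\scurl\bpsi_T=0$. If $\bphi\in C_0^\infty(B)^3$, then $\bG_\delta\bphi=\mathbf{0}$, and the component $\bv$ of $\bphi$ in $\bX$ satisfies $P\bv=\bv$. By \eqref{reduction} we have $a_0(\bpsi,\bphi)=(\bu+P\opK\bu,\bv)_\bX=0$, and hence $\bpsi$ solves \eqref{stek1}. Finally, \eqref{trace} and \eqref{defR} give $\sdiv(\un\times\curl\bpsi)=-k^2\un\cdot(\epsilon\bpsi)=0$. Assumption \ref{assumption:k} yields $\bpsi=\mathbf{0}$, and so $\bu=\mathbf{0}$.
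\end{proof}

Recall that the Hilbert--Schmidt norm of an operator $E$ is given by
\begin{equation*}
\hs{E}^2=\sum_n\norm{Ex_n}^2=\sum_n s_n(E)^2,
\end{equation*}
where $\{x_n\}$ is any orthonormal basis and $s_n(E)$ is the distance in operator norm from $E$ to the operators of rank less than $n$. It satisfies $\norm{E}\le\hs{E}=\hs{E^*}$ and $\hs{UEV}\le\norm{U}\hs{E}\norm{V}$.

\begin{lemma} \label{lemma:HS}
The operator $\opK$ is compact, and $\hs{\opK}<\infty$.
\end{lemma}

\begin{proof}
We have $\opK=J^*MJ$, where $J:\bX\to\bL^2(B)$ is the inclusion and $M:=-I-k^2\epsilon\bR_\epsilon$ is bounded on $\bL^2(B)$. Fix an open cube $\Omega\supset\overline{B}$ and a bounded extension operator from $\bX\subset H^1(B)^3$ into $H_0^1(\Omega)^3$. Define $J_N\bu$ by extending $\bu$, keeping the Fourier modes whose index $\ell\in\mathbb{Z}^3$ satisfies $\abs{\ell}\le N$, and restricting to $B$. Then $J_N$ has rank $O(N^3)$, and $\norm{J-J_N}=O(N^{-1})$ by Parseval's identity. Thus $\opK$ differs by an operator of rank $O(N^3)$ from $(J-J_N)^*M(J-J_N)$, which has norm $O(N^{-2})$. It follows that $s_n(\opK)=O(n^{-2/3})$, and this is square summable.
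\end{proof}

The eigenvalues will be supplied by the following lemma (cf. \cite{henrici,kahan}).

\begin{lemma} \label{lemma:schur}
Let $A$ and $T$ be compact operators on a separable complex Hilbert space, and let $A$ be self-adjoint with an eigenvalue $\sigma$. If $3\hs{T-A}<\abs{\sigma}$, then $T$ has an eigenvalue $\tau$ with $\abs{\tau-\sigma}\le3\hs{T-A}$.
\end{lemma}

\begin{proof}
Let $E:=T-A$, and let $Ax=\sigma x$ with $\norm{x}=1$. Suppose first that the dimension is finite. In a suitable orthonormal basis we have $T=D+N$ with $D$ diagonal and $N$ strictly upper triangular. Then $N$ is also the strictly upper triangular part of $T-T^*=E-E^*$, whence $\hs{N}\le2\hs{E}$. The entries $D_{ii}$ are the eigenvalues of $T$, and
\begin{equation*}
\min_i\abs{D_{ii}-\sigma}\le\norm{(D-\sigma I)x}=\norm{(E-N)x}\le3\hs{E}.
\end{equation*}

In general, choose orthogonal projections $P_n$ of finite rank with $P_nx=x$ and $P_n\to I$ strongly. Applying the first case to $P_nA$ and $P_nT$ on the range of $P_n$, we find unit vectors $y_n$ with $P_nTy_n=\tau_ny_n$ and $\abs{\tau_n-\sigma}\le3\hs{E}<\abs{\sigma}$. Along a subsequence, $\tau_n\to\tau\ne0$ and $Ty_n$ converges. Then $y_n=\tau_n^{-1}P_nTy_n$ converges to a unit vector $y$, and $Ty=\tau y$.
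\end{proof}

We can now prove the main result, which contains \cite[Theorem 4.10]{cogar}.

\begin{theorem} \label{theorem:existence}
Under Assumption \ref{assumption:k}, the set of electromagnetic $\delta$-Stekloff eigenvalues is infinite for every $\delta\ge0$. More precisely, there are eigenvalues $\lambda_j$, defined for all large $j$, such that $\beta_j\lambda_j\to-1$.
\end{theorem}

\begin{proof}
We introduce the self-adjoint contractions
\begin{equation*}
Q_j:=\beta_j(\beta_jI+\opB)^{-1}, \qquad A_j:=I-Q_j=(\beta_jI+\opB)^{-1}\opB,
\end{equation*}
for which
\begin{equation} \label{rescale}
Q_j(I+\opK+\lambda\opB)=I+Q_j\opK-(1-\beta_j\lambda)A_j.
\end{equation}
In an eigenbasis of $\opB$ we see that $A_j$ is compact and has the eigenvalue $\frac12$, that $A_jP=0$, and that $Q_j\to P$ strongly. Lemma \ref{lemma:HS} and dominated convergence give
\begin{equation*}
\hs{(Q_j-P)\opK}^2=\sum_n\norm{(Q_j-P)\opK x_n}_\bX^2\to0.
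\end{equation*}
The operator $I+P\opK$ is invertible by Proposition \ref{prop:pencil} and the Fredholm alternative. Consequently, the inverses $(I+Q_j\opK)^{-1}$ exist and are uniformly bounded for large $j$. Since $A_jP=0$, the compact operators $T_j:=A_j(I+Q_j\opK)^{-1}$ satisfy
\begin{equation*}
\hs{T_j-A_j}=\hs{A_j(Q_j-P)\opK(I+Q_j\opK)^{-1}}\to0.
\end{equation*}
By Lemma \ref{lemma:schur}, for large $j$ there are $y_j\ne\mathbf{0}$ and $\tau_j\ne0$ with $T_jy_j=\tau_jy_j$ and $\tau_j\to\frac12$. Define $\lambda_j$ by $1-\beta_j\lambda_j=\tau_j^{-1}$. For $\lambda=\lambda_j$ the right-hand side of \eqref{rescale} annihilates the nonzero vector $(I+Q_j\opK)^{-1}y_j$. As $Q_j$ is injective, $\lambda_j$ is an eigenvalue by Proposition \ref{prop:pencil}. Finally, $\beta_j\lambda_j\to-1$ and $\beta_j\to0$, so that $\abs{\lambda_j}\to\infty$.
\end{proof}

\section{Stability of the eigenvalues} \label{sec_stability}

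We next show that the stability estimates of \cite{cogar} can be read off from the same operators. From now on we restrict $\bG_\delta$ to $\bX$, so that $\opB=\bG_\delta^*\bG_\delta$, and we write $\opK_\epsilon$ for $\opK$. Let $z\in\mathbb{R}$ not be an eigenvalue; by \eqref{rescale}, $z=\beta_j^{-1}$ is such a number for large $j$. Then $\opL:=I+\opK_\epsilon+z\bG_\delta^*\bG_\delta$ is invertible by the Fredholm alternative.

The estimates concern operators on the closed span of $\{\be_m\}$ in $\bL_t^2(\partial B)$, which is the space $\mathbf{H}(\mathrm{div}^0_{\partial B},\partial B)$ in the setting of \cite{cogar}. For $\mathbf{h}$ in this space, let $\mathbf{T}\mathbf{h}:=\mathcal{S}_0\bw_T$, where $\bw$ solves \eqref{stek1} with $\un\times\curl\bw-z\mathcal{S}_\delta\bw_T=\mathbf{h}$. The weak form of this problem is $a_z(\bw,\bphi)=-\inner{\mathbf{h}}{\mathcal{S}_0\bphi_T}$, and as in Proposition \ref{prop:pencil} its unique solution is $\bw=-\bR_\epsilon\opL^{-1}\bG_0^*\mathbf{h}$. The two solution operators of \cite{cogar} are therefore
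\begin{equation} \label{Psi}
\begin{aligned}
\bPsi_{z,\epsilon}^{(\delta)}&:=\mathcal{S}_{\delta/2}\mathbf{T}\mathcal{S}_{\delta/2}=-\bG_\delta\opL^{-1}\bG_\delta^*,\\
\tilde{\bPsi}_{z,\epsilon}^{(\delta)}&:=\mathcal{S}_\delta\mathbf{T}=-\bG_{2\delta}\opL^{-1}\bG_0^*.
\end{aligned}
\end{equation}
Both are compact. Since $\bG_0^*\bG_{2\delta}=\opB$, both have the same nonzero eigenvalues as $-\opL^{-1}\opB$, namely the numbers $(\lambda-z)^{-1}$ with $\lambda$ an eigenvalue of \eqref{stek}. In particular, the eigenvalues of \eqref{stek} have no finite accumulation point. Inversion is defined and Lipschitz continuous near any invertible operator, so by \eqref{Psi} it only remains to estimate the changes in $\opK_\epsilon$ and $\bG_\delta$.

\subsection{Dependence on $\epsilon$}

We use the interpolation argument of Meyers \cite{meyers}. It rests on the fact that, $B$ being smooth, the orthogonal projection $\Pi$ of $\bL^2(B)$ onto $\nabla H^1(B)$ is also bounded on $\bL^3(B)$ (cf. \cite{fujiwara_morimoto}).

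\begin{lemma} \label{lemma:meyers}
For each permittivity $\epsilon_0$ there is $q\in(2,3)$ such that $\bR_{\epsilon_0}:\bX\to\bL^q(B)$ is bounded.
\end{lemma}

\begin{proof}
Choose $c>0$ so small that $\theta:=\norm{1-c\epsilon_0}_{L^\infty(B)}<1$. Since $\Pi$ has norm one on $\bL^2(B)$, the Riesz--Thorin theorem provides $q\in(2,3)$ with $\theta\norm{\Pi}_{\bL^q\to\bL^q}<1$. For $\bu\in\bX$ and $\bw:=\bR_{\epsilon_0}\bu$, the conditions \eqref{defR} say that $\bw-\Pi\bw=\bu$ and $\Pi(\epsilon_0\bw)=\mathbf{0}$. Hence $\bw=\bu+\Pi((1-c\epsilon_0)\bw)$. The Neumann series for this equation converges in both $\bL^2(B)$ and $\bL^q(B)$, and the claim follows from the embeddings $\bX\subset H^1(B)^3\subset\bL^q(B)$.
\end{proof}

This leads to the estimate of \cite[Theorem 5.3]{cogar}.

\begin{theorem} \label{theorem:epsilon}
Suppose that $z$ is not an eigenvalue for $(\epsilon_0,\delta)$. There are $s\in(0,\frac12)$ and $C>0$ such that, whenever $\norm{\epsilon-\epsilon_0}_{L^\infty(B)}$ is small enough, $z$ is not an eigenvalue for $(\epsilon,\delta)$ and
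\begin{equation*}
\norm{\bPsi_{z,\epsilon}^{(\delta)}-\bPsi_{z,\epsilon_0}^{(\delta)}}\le C\norm{\epsilon-\epsilon_0}_{L^{3/s}(B)}.
\end{equation*}
\end{theorem}

\begin{proof}
For $\bu\in\bX$, let $\mathbf{f}:=(\epsilon-\epsilon_0)\bR_{\epsilon_0}\bu$ and $\mathbf{g}:=(\bR_\epsilon-\bR_{\epsilon_0})\bu$. By \eqref{defR}, the field $\mathbf{g}$ is a gradient and is orthogonal to $\epsilon\bR_\epsilon\bu-\epsilon_0\bR_{\epsilon_0}\bu=\mathbf{f}+\epsilon\mathbf{g}$. Taking real parts in $(\epsilon\mathbf{g},\mathbf{g})_B=-(\mathbf{f},\mathbf{g})_B$ gives $\norm{\mathbf{g}}_B\le C\norm{\mathbf{f}}_B$, uniformly for $\epsilon$ near $\epsilon_0$ in $L^\infty(B)$. With $q$ from Lemma \ref{lemma:meyers}, define $s\in(0,\frac12)$ by $\frac{s}{3}+\frac1q=\frac12$. H\"older's inequality yields
\begin{equation*}
\norm{(\opK_\epsilon-\opK_{\epsilon_0})\bu}_\bX\le k^2\norm{\mathbf{f}+\epsilon\mathbf{g}}_B\le C\norm{\mathbf{f}}_B\le C\norm{\epsilon-\epsilon_0}_{L^{3/s}(B)}\norm{\bu}_\bX,
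\end{equation*}
and the result follows from \eqref{Psi}.
\end{proof}

\subsection{Dependence on $\delta$}

The case $\delta_0=0$ of the next result is \cite[Theorem 5.7]{cogar}.

\begin{theorem} \label{theorem:delta}
Suppose that $z$ is not an eigenvalue for $(\epsilon,\delta_0)$. There is $C>0$ such that, for all $\delta\ge0$ close enough to $\delta_0$, $z$ is not an eigenvalue for $(\epsilon,\delta)$ and
\begin{equation*}
\norm{\tilde{\bPsi}_{z,\epsilon}^{(\delta)}-\tilde{\bPsi}_{z,\epsilon}^{(\delta_0)}}\le C\abs{\delta-\delta_0}.
\end{equation*}
\end{theorem}

\begin{proof}
For $\delta,\delta'$ in a bounded subset of $[0,\infty)$, the bound \eqref{coefficients} and the mean value theorem give
\begin{equation*}
\norm{\bG_\delta-\bG_{\delta'}}\le C\sup_{\mu\ge\mu_1}\frac{|\mu^{-\delta/2}-\mu^{-\delta'/2}|}{\mu^{1/4}}\le C\abs{\delta-\delta'}\sup_{\mu\ge\mu_1}\frac{\abs{\log\mu}}{\mu^{1/4}}.
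\end{equation*}
The last supremum is finite, and we again conclude by \eqref{Psi}.
\end{proof}

The nonzero eigenvalues of a compact operator vary continuously under perturbations that are small in norm (cf. \cite[Section IV.3]{kato}), so the two theorems have the following consequence.

\begin{corollary}
Let $\epsilon\to\epsilon_0$ in $L^{3/s}(B)$ with $\delta$ fixed and $\norm{\epsilon-\epsilon_0}_{L^\infty(B)}$ small enough, or let $\delta\to\delta_0$ with $\epsilon$ fixed. Then the eigenvalues of the limiting problem are exactly the finite limits of eigenvalues of the perturbed problems.
\end{corollary}

\section{Conclusion} \label{sec_conclusion}

Under Assumption \ref{assumption:k}, infinitely many electromagnetic $\delta$-Stekloff eigenvalues exist because the volume term is Hilbert--Schmidt and the boundary term is compact, nonnegative, and of infinite rank. The degree of smoothing affects the size of the eigenvalues, through the numbers $\beta_j$, but not their existence. The argument does not show that the generalized eigenfunctions are complete, for which the theorems of Lidski and Keldysh remain the natural tools. We have also kept the smooth boundary of \cite{cogar}, which we used for the embedding $\bX\subset H^1(B)^3$, and we refer to \cite{halla_existence} for Lipschitz domains.

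\begin{thebibliography}{99}

\bibitem{abdg}
C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault, Vector potentials in three-dimensional non-smooth domains, \emph{Math. Methods Appl. Sci.}, \textbf{21} (1998), 823--864.

\bibitem{cakoni_colton_meng_monk}
F.~Cakoni, D.~Colton, S.~Meng and P.~Monk, Stekloff eigenvalues in inverse scattering, \emph{SIAM J. Appl. Math.}, \textbf{76} (2016), 1737--1763.

\bibitem{camano_lackner_monk}
J.~Cama\~no, C.~Lackner and P.~Monk, Electromagnetic Stekloff eigenvalues in inverse scattering, \emph{SIAM J. Math. Anal.}, \textbf{49} (2017), 4376--4401.

\bibitem{cogar_acoustic}
S.~Cogar, Analysis of a trace class Stekloff eigenvalue problem arising in inverse scattering, \emph{SIAM J. Appl. Math.}, \textbf{80} (2020), 881--905.

\bibitem{cogar}
S.~Cogar, Existence and stability of electromagnetic Stekloff eigenvalues with a trace class modification, \emph{Inverse Probl. Imaging}, \textbf{15} (2021), 723--744. Statement numbers refer to arXiv:2006.16428.

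\bibitem{fujiwara_morimoto}
D.~Fujiwara and H.~Morimoto, An $L_r$-theorem of the Helmholtz decomposition of vector fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, \textbf{24} (1977), 685--700.

\bibitem{gil}
M.~Gil', Perturbations of real parts of eigenvalues of bounded linear operators in a Hilbert space, \emph{Czechoslovak Math. J.}, \textbf{74} (2024), 567--573.

\bibitem{gohberg_krein}
I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, American Mathematical Society, Providence, RI, 1969.

\bibitem{halla_selfadjoint}
M.~Halla, Electromagnetic Stekloff eigenvalues: existence and behavior in the selfadjoint case, arXiv:1909.01983.

\bibitem{halla_existence}
M.~Halla, On the existence and stability of modified Maxwell Steklov eigenvalues, \emph{SIAM J. Math. Anal.}, \textbf{55} (2023).

\bibitem{henrici}
P.~Henrici, Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices, \emph{Numer. Math.}, \textbf{4} (1962), 24--40.

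\bibitem{kahan}
W.~Kahan, Spectra of nearly Hermitian matrices, \emph{Proc. Amer. Math. Soc.}, \textbf{48} (1975), 11--17.

\bibitem{kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer-Verlag, Berlin, 1995.

\bibitem{markus_matsaev}
A.~S. Markus and V.~I. Matsaev, A theorem on comparison of spectra, and spectral asymptotics for a Keldysh pencil, \emph{Math. USSR-Sb.}, \textbf{51} (1985), 389--404.

\bibitem{meyers}
N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)}, \textbf{17} (1963), 189--206.

\bibitem{monk}
P.~Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, New York, 2003.

\bibitem{nedelec}
J.-C. N\'ed\'elec, \emph{Acoustic and Electromagnetic Equations}, Springer-Verlag, New York, 2001.

\end{thebibliography}

\end{document}
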